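\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Poletsky discs of quasi-polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how complicated the analytic discs in the theorem of Poletsky and Bu--Schachermayer have to be. Every Jensen measure on the unit ball of $\C^n$ lies within Wasserstein distance $\eps$ of the boundary distribution of a polynomial disc of degree $\exp(C\log^2(1/\eps))$ with the same centre. For $n\ge2$ this is sharp up to the value of $C$. We obtain the optimal rate in the description of polynomial hulls by discs, and an effective Poletsky--Rosay theorem on Stein manifolds.
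\end{abstract}

\maketitle

\section{Introduction}

A polynomial hull need not contain any analytic disc \cite{Stolzenberg,Wermer}. Nevertheless, Poletsky \cite{Poletsky1991,Poletsky1993} and Bu and Schachermayer \cite{BS} discovered that discs describe all hulls, and all plurisubharmonic envelopes, if their boundaries are allowed to be slightly wrong. In this paper we find the price of making the error small.

Let $\D$ be the unit disc, $m$ the normalized length measure on $\bT=b\D$, and $\B$ the open unit ball of $\C^n$. For a bounded holomorphic disc $f(\zeta)=\sum a_k\zeta^k$ we denote by $\mu_f$ the image of $m$ under the boundary values of $f$, and we put
\[
 P_u(f)=\int u\,d\mu_f,\qquad A(f)=\sum k|a_k|^2 .
\]
Thus $P_u$ is the Poisson functional and $\pi A(f)$ is the area of $f$. A compactly supported probability measure $\sigma$ is a \emph{Jensen measure} for a point $x$ if $v(x)\le\int v\,d\sigma$ for all plurisubharmonic functions $v$ on $\C^n$. Each $\mu_f$ is a Jensen measure for $f(0)$. One form of the Poletsky--Bu--Schachermayer theorem says that, conversely, each Jensen measure is a weak limit of such measures. We prove the following effective version.

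\begin{theorem}\label{main}
For every $n$ there is a constant $C$ with the following property. Let $\sigma$ be a Jensen measure for $x$ supported in $\ol\B$, and let $0<\eps\le1/2$. Then there is a polynomial disc $f$ with $f(0)=x$, $f(\ol\D)\subset(1+\eps)\B$ and
\begin{equation}\label{degree}
 \deg f\le\exp\bigl(C\log^2(1/\eps)\bigr)
\end{equation}
such that $\bigl|P_u(f)-\int u\,d\sigma\bigr|\le\eps$ for every $1$-Lipschitz function $u$ on $\C^n$.
\end{theorem}

In particular, any analytic disc in the ball, however wild, can be traded for one of degree \eqref{degree} with the same centre and nearly the same boundary distribution.

The qualitative theorem was carried over to complex manifolds by L\'arusson and Sigurdsson \cite{LS} and Rosay \cite{Rosay}, and to locally irreducible complex spaces by Drinovec Drnov\v sek and Forstneri\v c \cite{DF}. Wold \cite{Wold} related it to the Duval--Sibony currents. These arguments rest on compactness, and we know of no earlier bound for the degree or the area of the discs. (The degree bounds studied in \cite{Slapar} concern the polynomials defining a hull, which is a different question.)

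One might expect that a power of $1/\eps$ suffices in \eqref{degree}. It does not, and the exponent $2$ is the correct one. We write $\wh K$ for the polynomial hull of $K$.

\begin{theorem}\label{lower}
Let $n\ge2$. There is a constant $c>0$ such that for every small $\eps>0$ there is a compact set $K\subset\B$ with $0\in\wh K$ and the following property. Every holomorphic disc $f\colon\D\to2\B$ with $f(0)=0$ and $\int\dist(\cdot,K)\,d\mu_f\le\eps$ satisfies
\[
 A(f)\ge\exp\bigl(c\log^2(1/\eps)\bigr).
\]
\end{theorem}

Note that $A(f)\le4\deg f$ for a polynomial disc in $2\B$. The set $K$ bounds an algebraic curve of degree $O(\log(1/\eps))$. For the purposes of Poletsky's theorem, hulls without analytic structure are therefore no worse than such curves. Together the two theorems give the optimal effective description of polynomial hulls.

\begin{corollary}\label{hulls}
Let $K\subset\ol\B$ be compact. A point $x$ lies in $\wh K$ if and only if for every $0<\eps\le1/2$ there is a polynomial disc $f$ in $2\B$, satisfying \eqref{degree} with $C=C(n)$, such that
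\[
 f(0)=x,\qquad m\{\zeta\in\bT\colon\dist(f(\zeta),K)>\eps\}\le\eps.
\]
Let $\delta_n(d)$ be the supremum, over all such $K$ and all $x\in\wh K$, of the infimum of $\int\dist(\cdot,K)\,d\mu_f$ over polynomial discs in $2\B$ with centre $x$ and degree at most $d$. For $n\ge2$ and large $d$ we have
\[
 e^{-C\sqrt{\log d}}\le\delta_n(d)\le e^{-c\sqrt{\log d}},
\]
where $c,C>0$ depend only on $n$.
\end{corollary}

\begin{proof}
A point of $\wh K$ has a Jensen measure supported on $K$ (see \cite{Stout}). Apply Theorem \ref{main} with accuracy $\eps^2$ to $u=\dist(\cdot,K)$ and use Chebyshev's inequality. Conversely, if the discs exist, then every polynomial $g$ satisfies $|g(x)|\le P_{|g|}(f)\le\max_K|g|+O(\eps)$. The bounds for $\delta_n(d)$ restate Theorems \ref{main} and \ref{lower}.
\end{proof}

On a manifold we measure the size of a disc by its area, and Jensen measures are defined by the plurisubharmonic functions on the manifold.

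\begin{corollary}\label{Stein}
Let $X$ be a connected Stein manifold with a Hermitian metric, and let $K\subset X$ be compact. There are a compact set $K'\subset X$ and a constant $C$ with the following property. For every Jensen measure $\sigma$ on $K$ for a point $x$, and every $0<\eps\le1/2$, there is a holomorphic disc $f\colon\D\to K'$ with $f(0)=x$ and area at most $\exp(C\log^2(1/\eps))$ such that $|P_u(f)-\int u\,d\sigma|\le\eps$ for all $1$-Lipschitz functions $u$ on $X$.
\end{corollary}

\begin{proof}
Embed $X$ properly in $\C^n$ with $K\subset\B$. Let $\rho$ be a holomorphic retraction of a neighbourhood of $X$ onto $X$ \cite{DG}, and let $g$ be an entire map whose zero set in $2\ol\B$ is $X\cap2\ol\B$. Fix $\delta>0$ such that $\rho$ is defined on $T=\{|g|\le\delta\}\cap2\ol\B$, and put $K'=\rho(T)$. The disc $f$ from Theorem \ref{main} satisfies $P_{|g|}(f)\le C\eps$. Lemma \ref{cut} below replaces it by a disc $\wt f$ in $T$ without increasing the area. Since $u\circ\rho|_T$ extends to a $C$-Lipschitz function on $\C^n$, the disc $\rho\circ\wt f$ works with error $C\eps$. Now replace $\eps$ by a fixed power of $\eps$.
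\end{proof}

\begin{remark}
We do not use the qualitative theorem. As in \cite{Edgar,BS}, we iterate an envelope taken over simple discs. The new point is Proposition \ref{key}: if discs of degree $\eps^{-C}$ are allowed in each round, then $O(\log(1/\eps))$ rounds suffice. The discs are found in a curve swept out by the common zeros of random weighted Bergman functions. These zeros start at a set of interpolation for the region where the iteration is slow, and the Monge--Amp\`ere equation forces most of them to leave that region. The tools come from Demailly's approximation theorem \cite{Dem92} and from the theory of random zeros \cite{EK,SZ}. Comparing determinants with Monge--Amp\`ere masses is in the spirit of \cite{BB}. Inequality \eqref{reverse} is a relative of the reverse Schwarz--Pick inequalities in \cite{Dyakonov,Ivrii}, and the curves in Section \ref{sec:lower} resemble the building blocks of Wermer's example \cite{Wermer}.

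Our gluing is linear. We do not know whether Corollary \ref{Stein} holds on the singular spaces considered in \cite{DF}.
\qed\end{remark}

\section{A Riemann--Hilbert problem with degree bounds}

Let $S_d$ denote the Fej\'er mean of order $d$. If $f$ is a bounded disc, then $S_df$ is a polynomial disc of degree less than $d$, with the same centre and with values in the closed convex hull of $f(\D)$. Moreover,
\begin{equation}\label{Fejer}
 \|f-S_df\|_{L^2(m)}^2=\sum\min(1,k/d)^2|a_k|^2\le A(f)/d .
\end{equation}
The next lemma makes explicit the gluing used in \cite{Poletsky1991,BS} and \cite[\S3]{DF}.

\begin{lemma}\label{glue}
Divide $\bT$ into $p$ equal closed arcs $I_k$, choose $\zeta_k\in I_k$, and let $M$ be a multiple of $p$. Let $g$ be a polynomial disc of degree at most $d$ with $|g-g(0)|\le2$. Let $f_1,\dots,f_p$ be polynomial discs of degree at most $d'$ with $f_k(0)=g(\zeta_k)$ and $|f_k-f_k(0)|\le R$. Then there is a polynomial disc $f$ of degree at most $\max\{d,M(d'+1)\}$ such that $f(0)=g(0)$, $|f-f(0)|\le R+2$, and
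\[
 \Bigl|P_u(f)-\frac1p\sum_kP_u(f_k)\Bigr|\le C\Bigl(\frac dp+\frac{Rp}{\sqrt M}\Bigr)
\]
for all $1$-Lipschitz functions $u$, where $C$ is absolute. If $g$ is constant, then $f$ takes values in the convex hull of $\bigcup_k f_k(\ol\D)$.
\end{lemma}

\begin{proof}
The trigonometric polynomials $\phi_k=S_M1_{I_k}$ have degree less than $M$, are nonnegative on $\bT$, and add up to $1$. The $l$-th Fourier coefficient of $1_{I_k}$ is $O(1/|l|)$, so $\|\phi_k-1_{I_k}\|_{L^2}\le C/\sqrt M$. Set
\[
 f(\zeta)=g(\zeta)+\sum_k\phi_k(\zeta)\bigl(f_k(\zeta^M)-f_k(0)\bigr).
\]
Only positive powers of $\zeta$ occur in the sum, and all assertions except the displayed estimate are clear. The map which equals $f_k(\zeta^M)$ on $I_k$ has distribution $\frac1p\sum\mu_{f_k}$. Since $|g'|\le2d$ on $\bT$, its $L^1$ distance from $f$ is at most $4\pi d/p+CRp/\sqrt M$.
\end{proof}

Bounds in the mean can be turned into uniform bounds at no cost in area.

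\begin{lemma}\label{cut}
Let $f$ be a polynomial disc and let $v\ge0$ be a continuous plurisubharmonic function with $v(f(0))<\delta$. There is a holomorphic disc $\wt f\colon\D\to f(\D)\cap\{v<\delta\}$ with $\wt f(0)=f(0)$ and $A(\wt f)\le A(f)$ such that for every continuous function $u$,
\[
 |P_u(\wt f)-P_u(f)|\le2\delta^{-1}P_v(f)\max\nolimits_{f(\ol\D)}|u|.
\]
\end{lemma}

\begin{proof}
The component $\Omega$ of $\{\zeta\in\D\colon v(f(\zeta))<\delta\}$ containing $0$ is simply connected by the maximum principle. Let $\wt f$ be the composition of $f$ with a Riemann map $\D\to\Omega$ fixing $0$. The Poisson integral of $v\circ f$ is at least $\delta$ on $b\Omega\cap\D$, so this set has harmonic measure at most $P_v(f)/\delta$ at $0$. On $b\Omega\cap\bT$ the harmonic measure of $\Omega$ is dominated by $m$.
\end{proof}

\section{Sets of interpolation}\label{sec:interp}

In this section and the next one, $n\ge2$, the number $\Lambda$ is large in terms of $n$, and $C$ denotes constants depending only on $n$. We normalize $dd^c$ by $dd^c\log|\zeta|=\delta_0$ and put $\omega=dd^c|z|^2$. We fix a continuous function $\psi$ on $\ol\B$ which is plurisubharmonic in $\B$ and satisfies
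\begin{equation}\label{psi}
 (dd^c\psi)^n=0,\qquad |\psi(z)-\psi(z')|\le1\ \text{ if }\ |z-z'|\le1/\Lambda .
\end{equation}

Let $H$ be the Hilbert space of holomorphic functions on $\B$ with $\|g\|^2=\int_\B|g|^2e^{-2\psi}<\infty$. For a finite set $F\subset\B$ let $H_F$ be the subspace of functions vanishing on $F$, and put
\[
 \kappa_F(z)=\log\sup\{|g(z)|\colon g\in H_F,\ \|g\|\le1\},\qquad
 \kappa=\kappa_\varnothing,\qquad \chi_F=\kappa-\kappa_F .
\]
Then $e^{2\kappa_F}=\sum|g_j|^2$ for any orthonormal basis $(g_j)$ of $H_F$. If $e_z\in H$ is the normalized reproducing kernel at $z$, then $e^{-\chi_F(z)}$ is the distance from $e_z$ to the span of $\{e_x\colon x\in F\}$.

We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form (see \cite{Dem92}). If $v$ is plurisubharmonic on $\B$ and $v(z)>-\infty$, then there is a holomorphic function $g$ with
\begin{equation}\label{OT}
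 g(z)=e^{v(z)},\qquad\int_\B|g|^2e^{-2v}\le C .
\end{equation}
In particular $\kappa\ge\psi-C$. Let $B'\subset B''$ be the balls about $0$ of radii $1-\Lambda^{-5n}$ and $1-\frac12\Lambda^{-5n}$. By \eqref{psi} and the Cauchy estimates there is a number $\ell=C\log\Lambda\ge5n\log\Lambda$ such that
\begin{equation}\label{ell}
 |\kappa-\psi|\le\ell,\qquad |dg|\le e^{\kappa+\ell}\|g\|\quad(g\in H)\qquad\text{on }B''.
\end{equation}
Consequently, on $B''\setminus F$,
\begin{equation}\label{pointwise}
 |d\kappa_F|\le Ce^{\ell+\chi_F},\qquad dd^c\kappa_F\le Ce^{2\ell+2\chi_F}\omega .
\end{equation}

\begin{lemma}\label{Fekete}
Let $\ell\le\tau\le\sqrt\Lambda$. Every nonempty compact set $T\subset\{|z|\le1-1/\Lambda\}$ contains a finite set $F$ with $1\le|F|\le\Lambda^{4n}$ and the following properties:
\begin{itemize}
\item[\rm(i)] $\chi_F\ge\tau$ on $T$;
\item[\rm(ii)] $\chi_F\le2\tau+\log(1/\dist(\cdot,F))$ on $\B$;
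\item[\rm(iii)] for every $x\in F$ and every unit vector $v\in\C^n$ there is $g\in H_F$ with $\|g\|\le1$ and $|dg(x)v|\ge\frac12e^{\kappa(x)-\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
We maximize $e^{2\tau|F|}\det(\langle e_x,e_y\rangle)_{x,y\in F}$ over finite sets $F\subset T$. The empty set gives $1$, and a single point gives more.

First we show that large sets do not compete. Choose a $1/(20\Lambda)$-net in $T$ with at most $(C\Lambda)^{2n}$ points $y$. On the ball of radius $1/(2\Lambda)$ about $y$ we have $|g|\le C\Lambda^ne^{\psi(y)}\|g\|$. If $g$ vanishes to order at least $2\tau$ at all points of the net, the Schwarz lemma gives
\[
 |g|\le C\Lambda^n10^{-2\tau}e^\kappa\|g\|\le e^{\kappa-3\tau}\|g\|\quad\text{on }T.
\]
Hence all $e_z$ with $z\in T$ lie within $e^{-3\tau}$ of a subspace of dimension $p\le\Lambda^{3n}$. Let $|F|=k\ge2p$. The eigenvalues of the Gram matrix add up to $k$, and the $k-p$ smallest ones add up to at most $ke^{-6\tau}$. Its determinant is thus at most
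\[
 \Bigl(\frac kp\Bigr)^p\Bigl(\frac{ke^{-6\tau}}{k-p}\Bigr)^{k-p}\le2^ke^{-3\tau k}<e^{-2\tau k}.
\]
So the maximum is attained at a set $F$ with $1\le|F|<2p$.

Adding a point $z$ to $F$ multiplies the quantity by $e^{2\tau-2\chi_F(z)}$, which proves (i). Removing a point $x$ shows likewise that $\chi_{F\setminus\{x\}}(x)\le\tau$. So there is a function $g_x$ of norm $1$ which vanishes on $F\setminus\{x\}$ and satisfies $|g_x(x)|\ge e^{\kappa(x)-\tau}$. For a unit vector $v$ the function
\begin{equation}\label{linear}
 \tfrac12\langle\,\cdot-x,v\rangle\,g_x
\end{equation}
lies in the unit ball of $H_F$. This proves (iii).

For (ii) fix $z\notin F$ and put $g=e_z-\sum_{x\in F}e_z(x)g_x/g_x(x)$. Then $g\in H_F$, the coefficients of the $g_x$ are at most $e^\tau$ in modulus, and $\|g\|\le2|F|e^\tau$. Either $|g(z)|\ge\frac12e^{\kappa(z)}$, or $|g_x(z)|\ge e^{\kappa(z)-\tau}/(2|F|)$ for some $x$. In the second case we use \eqref{linear} with $v$ parallel to $z-x$. In both cases $e^{-\chi_F(z)}\ge e^{-\tau}\dist(z,F)/(8|F|)$, and $8|F|\le e^\tau$.
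\end{proof}

The following lemma is the only place where the equation $(dd^c\psi)^n=0$ enters. We use the Monge--Amp\`ere calculus for plurisubharmonic functions with isolated poles, as in \cite[Chapter III]{DemBook}.

\begin{lemma}\label{mass}
Let $F$ be as in Lemma \ref{Fekete}. Then $\chi_F\le2\ell$ on $bB'$. If $u_1,\dots,u_n$ are smooth plurisubharmonic functions on $B''$ with $|u_j-\psi|\le b$, where $b\ge1$, then for every $\beta\ge4\ell$,
\[
 \int_{B'\cap\{\chi_F\ge\beta\}}dd^cu_1\wedge\dots\wedge dd^cu_n\le C|F|\bigl(b/\beta+(b/\beta)^n\bigr).
\]
\end{lemma}

\begin{proof}
Let $V$ be the supremum of all plurisubharmonic functions $v\le\psi$ on $\B$ with $v\le n\log|z-x|+O(1)$ near each $x\in F$. Put $h=\psi-V\ge0$. If $\varphi_x$ is an automorphism of $\B$ taking $x$ to $0$, then $\psi+n\sum_{x\in F}\log|\varphi_x|$ is a competitor. Since $1-|\varphi_x(z)|^2\le4\Lambda(1-|z|)$ and $|F|\le\Lambda^{4n}$, we see that $h\to0$ at $b\B$ and that $h\le1$ near $bB'$.

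As for the pluricomplex Green function \cite{Dem87,Lelong}, $V$ is plurisubharmonic and $V=n\log|z-x|+O(1)$ near $x\in F$. Balayage on small balls preserves the condition $v\le\psi$ because $\psi$ is maximal. Hence $V$ is maximal off $F$, and $(dd^cV)^n=n^n\sum_{x\in F}\delta_x$.

Let $S$ be a product of $n-1$ factors $dd^cV$ and $dd^c\psi$. The function $\max\{V+\delta,\psi\}$ equals $V+\delta$ near $b\B$ and tends uniformly to $\psi$ as $\delta\searrow0$. By Stokes' theorem, $\int_\B dd^c\psi\wedge S\le\int_\B dd^cV\wedge S$. Thus all mixed masses of $V$ and $\psi$ are at most $n^n|F|$. Since $(dd^c\psi)^n=0$, the function $V_\theta=(1-\theta)\psi+\theta V=\psi-\theta h$ satisfies
\begin{equation}\label{theta}
 \int_\B(dd^cV_\theta)^n\le n^{n+1}\theta|F|,\qquad0\le\theta\le1 .
\end{equation}

The functions given by \eqref{OT} for $v=V$ vanish on $F$, since $e^{-2V}$ is not integrable there. Their norms in $H$ are at most $C$, since $V\le\psi$. Hence $\kappa_F\ge V-C$, and so $\chi_F<h+2\ell-1$ on $B''\setminus F$. This proves the first assertion, and also that $h>\beta/2$ on $B'\cap\{\chi_F\ge\beta\}$.

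Let $u$ be a continuous plurisubharmonic function with $|u-\psi|\le b$, where $1\le b\le\beta/8$, and put $\theta=8b/\beta$. Then $u>V_\theta+3b$ on the open set $B'\cap\{h>\beta/2\}$, while $u<V_\theta+3b$ near $bB'$. By Stokes' theorem applied to $\max\{u,V_\theta+3b\}$, and by \eqref{theta},
\[
 \int_{B'\cap\{h>\beta/2\}}(dd^cu)^n\le C|F|\,b/\beta .
\]
If $b>\beta/8$, we apply this to $\psi+\frac\beta{8b}(u-\psi)$, whose Monge--Amp\`ere measure dominates $(\frac\beta{8b})^n(dd^cu)^n$. Taking for $u$ the average of $u_1,\dots,u_n$ completes the proof.
\end{proof}

We shall need smooth truncations of $\kappa_F$. Fix a smooth convex function $\varrho$ with $\varrho(y)=\max\{y,0\}$ for $|y|\ge1$. For $\beta\ge2\ell$ put
\[
 \Theta_{F,\beta}=\kappa-\beta+\varrho(\beta-\chi_F).
\]
This regularized maximum of $\kappa_F$ and $\kappa-\beta$ is smooth, plurisubharmonic and nonincreasing in $\beta$. It equals $\kappa_F$ where $\chi_F\le\beta-1$, and $\kappa-\beta$ where $\chi_F\ge\beta+1$. By \eqref{ell} and \eqref{pointwise},
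\begin{equation}\label{Theta}
 |\Theta_{F,\beta}-\psi|\le2\beta,\qquad dd^c\Theta_{F,\beta}\le Ce^{3\beta}\omega\qquad\text{on }B''.
\end{equation}

\section{Discs in a random curve}

Given a constant $C_0$, we call a holomorphic disc $h\colon\D\to\B$ \emph{admissible} if
\[
 A(h)\le\Lambda^{C_0},\qquad P_\psi(h)\le\psi(h(0))+C_0\log\Lambda .
\]
The point of the next result is the factor $2$ in its hypothesis.

\begin{proposition}\label{key}
There is a constant $C_0=C_0(n)$ such that the following holds for large $\Lambda$ and all $\psi$ satisfying \eqref{psi}. Let $q\ge0$ be a continuous function on $\ol\B$ which vanishes for $|z|\ge1-1/\Lambda$ and satisfies
\begin{equation}\label{submean}
 q(h(0))\le1+2P_q(h)
\end{equation}
for every admissible disc $h$. Then $q\le\Lambda^{5n}$.
\end{proposition}

\begin{proof}
We use three parameters:
\[
 t=C_1\ell,\qquad\tau=t/\eta,\qquad s=C_2\tau .
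\]
Here $C_1$ and $C_2$ are large constants depending only on $n$. The small number $\eta=\eta(n)$ is chosen after them, and $C_0$ is chosen last. Constants denoted by $C$ do not depend on $\eta$ or $C_0$, while those denoted by $C_\eta$ may depend on $\eta$.

\smallskip
{\bf Step 1.} We choose a level of $q$.

For $i\ge0$ let $T_i=\{q\ge8^i\}$. If $T_i\ne\varnothing$, let $F_i\subset T_i$ be given by Lemma \ref{Fekete} and put
\[
 N_i=|F_i|,\qquad E_i=B'\cap\{\chi_{F_i}\ge\tau/4\}\supset T_i,\qquad\Theta_i=\Theta_{F_i,2\tau/3}.
\]
For empty $T_i$ put $N_i=0$ and omit the corresponding terms below. We may assume that $T_0\neq\varnothing$. Choose $k$ maximizing $100^kN_k$. If $k=0$, then $100^i\le N_0\le\Lambda^{4n}$ whenever $T_i\ne\varnothing$, so $q<8\Lambda^{4n}$ and we are done.

Assume that $k\ge1$; we shall obtain a contradiction. Write $F=F_k$, $N=N_k$ and $\chi=\chi_F$. Then
\begin{equation}\label{levels}
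 N_{k+j}\le100^{-j}N,\qquad j\ge-1 .
\end{equation}

\smallskip
{\bf Step 2.} We define the curve and estimate some expectations.

Let $\Phi_0,\Phi_1\colon\B\to\C^n$ be random maps with independent components of the form $\sum\xi_jg_j$, where the $\xi_j$ are independent standard complex Gaussian variables. Here $(g_j)$ is an orthonormal basis of $H_F$ for $\Phi_0$, and of $H$ for $\Phi_1$. The series converge locally uniformly almost surely. Set
\[
 Z=\{(z,\zeta)\in\B\times\C\colon\Phi_0(z)+\zeta e^{-t}\Phi_1(z)=0\},\qquad Z_1=Z\cap(B'\times\D),
\]
and let $J=\det d_z(\Phi_0+\zeta e^{-t}\Phi_1)$. The curve $Z$ contains $F\times\{0\}$, which we identify with $F$. Each of its $n$ equations has variance $e^{2W}$, where
\[
 W(z,\zeta)=\tfrac12\log\bigl(e^{2\kappa_F(z)}+|\zeta|^2e^{2\kappa(z)-2t}\bigr)
\]
is finite off $F$.

We recall a standard fact \cite{EK,SZ}. If $n$ independent Gaussian holomorphic functions have variance $e^{2W}>0$, then almost surely they vanish transversally, and the expectation of their common zero current is $(dd^cW)^n$. By Lemma \ref{Fekete}(iii), $J\neq0$ on $F$ almost surely. Hence $Z$ is almost surely cut out transversally everywhere. By Cramer's rule, $J$ and $d\zeta$ then have the same divisor on $Z$.

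For a Borel set $E\subset B'$, a number $\rho\in\{1/2,1\}$ and a smooth plurisubharmonic function $\Theta$ of $z$, put
\begin{align*}
 \nu(E,\rho)&=\int_\bT\#\{z\in E\colon(z,\rho\zeta)\in Z\}\,dm(\zeta),\\
 M(E,\Theta)&=\int_{Z_1\cap\{z\in E\}}\log\frac1{|\zeta|}\;dd^c\Theta .
\end{align*}
We claim that
\begin{align}
 \Ex\,\nu(E_i,\rho)&\le C\eta N_i,\label{e1}\\
 \Ex\,M(E_i,\Theta_i)&\le C\tau N_i,\label{e2}\\
 \Ex\,M(B',\kappa)&\le C_\eta N\log\Lambda .\label{e3}
\end{align}
The left side of \eqref{e1} equals $\int_{E_i}(dd^cW(\cdot,\rho))^n$, and $|W(\cdot,\rho)-\psi|\le2t$ on $B''$. So \eqref{e1} follows from Lemma \ref{mass} for $F_i$, with $b=2t$ and $\beta=\tau/4$.

For the other two estimates put $\lambda=1-e^{2\kappa_F-2W}\in[0,1]$. Direct differentiation gives
\[
 dd^cW=(1-\lambda)\,dd^c\kappa_F+\lambda\,dd^c\kappa+\vartheta ,
\]
where $\vartheta\ge0$ has rank at most one and restricts to $dd^c_\zeta W$ on each line $\{z\}\times\C$. For reasons of degree,
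\[
 (dd^cW)^n\wedge dd^c\Theta=n\bigl((1-\lambda)dd^c\kappa_F+\lambda\,dd^c\kappa\bigr)^{n-1}\wedge dd^c\Theta\wedge dd^c_\zeta W .
\]
By Jensen's formula, $\int_\D\log(1/|\zeta|)\,dd^c_\zeta W=W(z,1)-W(z,0)$. Therefore
\begin{equation}\label{Crofton}
 \Ex\,M(E,\Theta)\le\frac n2\int_E\log(1+e^{2\chi-2t})\,(dd^c\kappa_F+dd^c\kappa)^{n-1}\wedge dd^c\Theta .
\end{equation}

Let $\Theta$ be $\kappa$ or $\Theta_i$, and write $r=\dist(z,F)$. By Lemma \ref{Fekete}(ii), the set $\{\chi>s\}$ lies in $\{r<e^{2\tau-s}\}$. By the same lemma, \eqref{pointwise} and \eqref{Theta}, the integrand in \eqref{Crofton} is there at most $e^{C\tau}r^{2-2n}\log(1/r)\,\omega^n$, with $C$ independent of $C_2$. As $|F|\le e^\tau$, this set contributes at most $1$ if $C_2$ is large.

On $\{\chi\le s\}$ the logarithm is at most $2s$, and we may replace $\kappa_F$ by $\Theta_{F,s+2}$. All three potentials are then within $3s$ of $\psi$. Lemma \ref{mass} for $F_i$, with $b=3s$ and $\beta=\tau/4$, gives \eqref{e2}. The same lemma for $F$, with $\beta=t/(4n)$, shows that $\{t/(4n)\le\chi\le s\}$ contributes at most $C_\eta N\log\Lambda$ to \eqref{e3}. Finally, on $\{\chi<t/(4n)\}$ the integrand for $\Theta=\kappa$ is at most $Ce^{2n\ell-t}\omega^n$ by \eqref{pointwise}. This proves \eqref{e3}.

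\smallskip
{\bf Step 3.} We fix a good curve.

Each of the following events has probability tending to $1$ as $\Lambda\to\infty$, uniformly in $\psi$ and $q$:
\begin{itemize}
\item[(a)] $|\Phi_j|+|d\Phi_j|\le e^{\kappa+C\ell}$ on $\ol{B'}$ for $j=0,1$;
\item[(b)] $Z$ does not meet $bB'\times\ol\D$;
\item[(c)] $\log|J(x)|\ge n\kappa(x)-(n+1)\tau$ for at least $3N/4$ points $x\in F$.
\end{itemize}
For (a), note that $\Ex\int_{B''}|\Phi_j|^2e^{-2\psi}\le Ce^{2\ell}$, and use the inequalities of Markov and Cauchy. The constant in (a) does not depend on $C_1$.

For (b), take an $e^{-t}$-net in $bB'$ with at most $Ce^{(2n-1)t}$ points. If (a) holds and (b) fails, then $|\Phi_0(y)|\le e^{\kappa(y)+C\ell-t}$ at some point $y$ of the net. Since $\kappa_F(y)\ge\kappa(y)-2\ell$ by Lemma \ref{mass}, this has probability at most $e^{2n(C\ell-t)}$ for each $y$. The sum over the net is at most $e^{C\ell-t}$, which tends to $0$ if $C_1$ is large.

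For (c), the rows of $d\Phi_0(x)$ are independent Gaussian vectors. By Lemma \ref{Fekete}(iii) their common covariance is at least $\frac14e^{2\kappa(x)-2\tau}$ times the identity. So the inequality fails at $x$ with probability at most that of $|\det\Xi|<2^ne^{-\tau}$, where $\Xi$ is a standard Gaussian matrix. Now apply Markov's inequality to the number of failures.

Put $X_i=\nu(E_i,1)+\frac3\tau M(E_i,\Theta_i)$. By \eqref{levels}, \eqref{e1} and \eqref{e2}, the sum $\sum_{j\ge0}80^jX_{k+j}$ has expectation at most $CN$. Using Markov's inequality once more, we fix a transversal sample satisfying (a), (b), (c) and
\begin{equation}\label{sample}
 \nu(E_{k-1},\tfrac12)\le C\eta N,\quad X_{k+j}\le C\,80^{-j}N\ \ (j\ge0),\quad M(B',\kappa)\le C_\eta N\log\Lambda .
\end{equation}

By (b), $\zeta\colon Z_1\to\D$ is a finite branched covering, and $Z_1$ is relatively compact in $Z$. For $x\in F$ let $G_x$ be the Green function of $Z_1$ with pole $x$, and let $\sigma_x^\rho$ be the harmonic measure of $Z_1\cap\{|\zeta|<\rho\}$ at $x$. Then
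\begin{equation}\label{domination}
 \sum_{x\in F}G_x\le\log\frac1{|\zeta|},\qquad\sum_{x\in F}\sigma_x^\rho\{z\in E\}\le\nu(E,\rho).
\end{equation}
The first inequality is the maximum principle. The second holds because the sum of a harmonic function over the fibres of $\zeta$ is harmonic.

\smallskip
{\bf Step 4.} We construct admissible discs.

Let $c_x=\int\kappa\,d\sigma_x^1-\kappa(x)=\int G_x\,dd^c\kappa\ge0$. By \eqref{domination}, $\sum_{x\in F}c_x\le M(B',\kappa)$. So there is a set $F'\subset F$ of at least $N/2$ points which satisfy the inequality in (c) and $c_x\le C_\eta\log\Lambda$.

Fix $x\in F'$, and let $Y$ be the component of $Z_1$ containing $x$. Let $b\ge0$ be the Green potential on $Y$ of the finite divisor of $J$. The function $b+\log|J|$ is harmonic. By (a), its upper limits on $bY$ are at most $n\kappa+C\ell$. Hence
\begin{equation}\label{branch}
 b(x)\le nc_x+C\tau\le C_\eta\log\Lambda .
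\end{equation}

Let $f\colon\D\to Y$ be a universal covering with $f(0)=x$, and put $I=\zeta\circ f$, so that $I(0)=0$. The metric $e^b|d\zeta|/(1-|\zeta|^2)$ on $Y$ is smooth and complete, with curvature $-4e^{-2b}\ge-4$. By Yau's Schwarz lemma \cite{Yau} it dominates the hyperbolic metric of curvature $-4$. This means that
\[
 \log\frac{1-|I(w)|^2}{1-|w|^2}\le b(f(w))+\log|I'(w)|,\qquad w\in\D .
\]
The right side is harmonic, and its value at $0$ is at most $b(x)$. Therefore
\begin{equation}\label{reverse}
 \int_\bT\log\frac{1-|I(rw)|^2}{1-r^2}\,dm(w)\le b(x),\qquad0<r<1 .
\end{equation}
The integrand is nonnegative by the Schwarz lemma. Choose $r$ with $1-r^2=\Lambda^{-C_0}$. If $C_0$ is large in terms of $\eta$, then \eqref{branch} and \eqref{reverse} give
\begin{equation}\label{fail}
 m\{w\in\bT\colon|I(rw)|\le1/2\}\le\eta .
\end{equation}

Let $\Omega$ be the component of $\{|w|<r,\ |I(w)|<1/2\}$ containing $0$. It is simply connected. Let $h_x$ be the composition of $z\circ f$ with a Riemann map $\D\to\Omega$ fixing $0$, and write $\mu_x=\mu_{h_x}$. Then $h_x(0)=x$. Since $|(z\circ f)'(w)|\le(1-|w|^2)^{-1}$, we have $A(h_x)\le\Lambda^{C_0}$. Since $\kappa$ is subharmonic on $Y$, we have $P_\kappa(h_x)\le\kappa(x)+c_x$, and so $P_\psi(h_x)\le\psi(x)+c_x+2\ell$. Thus $h_x$ is admissible for large $C_0$.

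\smallskip
{\bf Step 5.} We show that these discs violate \eqref{submean}.

Put $m_j=\sum_{x\in F'}\mu_x(T_{k+j})$. By \eqref{fail}, the part of $b\Omega$ where $|I|<1/2$ has harmonic measure at most $\eta$ at $0$. On the remaining part, the image of the harmonic measure under $f$ is dominated by $\sigma_x^{1/2}$. Hence \eqref{domination} and \eqref{sample} give
\begin{equation}\label{exit}
 m_j\le m_{-1}\le\eta N+\nu(E_{k-1},\tfrac12)\le C\eta N,\qquad j\ge-1 .
\end{equation}

For the higher levels consider $\phi_i=\frac3\tau(\Theta_{F_i,\tau/3}-\Theta_i)$. On $B'$ this function satisfies
\[
 1_{T_i}\le\phi_i\le1_{E_i},\qquad-dd^c\phi_i\le\tfrac3\tau1_{E_i}\,dd^c\Theta_i .
\]
So on $Z_1$ it is dominated by a superharmonic function, namely the harmonic extension of its boundary values plus the Green potential of $\frac3\tau1_{E_i}dd^c\Theta_i$. It follows that
\[
 \mu_x(T_i)\le P_{\phi_i}(h_x)\le\sigma_x^1\{z\in E_i\}+\frac3\tau\int_{Z_1\cap\{z\in E_i\}}G_x\,dd^c\Theta_i .
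\]
Summing over $x$ gives $m_j\le X_{k+j}\le C\,80^{-j}N$ for $j\ge0$. We take the geometric mean of this bound and \eqref{exit}. Since $\sqrt{80}>8$, we obtain
\begin{equation}\label{small}
 \sum_{j\ge-1}8^jm_j\le C\sqrt\eta\,N .
\end{equation}

On the other hand, $q\le8^{k-1}+\sum_{j\ge-1}8^{k+j+1}1_{T_{k+j}}$. For $x\in F'$, \eqref{submean} yields
\[
 8^k\le q(x)\le1+2\cdot8^{k-1}+16\cdot8^k\sum_{j\ge-1}8^j\mu_x(T_{k+j}).
\]
As $k\ge1$, the last sum is at least $5/128$. Summing over $F'$ gives $\sum8^jm_j\ge5N/256$. This contradicts \eqref{small} if $\eta=\eta(n)$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since we may replace $\eps$ by a fixed power of $\eps$, it is enough to treat small $\eps$ and to obtain the error $C\eps$. In Steps 1--4 we fix a $1$-Lipschitz function $u$ with $u(0)=0$. We shall find a polynomial disc $f$ satisfying \eqref{degree} and
\begin{equation}\label{onetest}
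 f(0)=x,\qquad f(\ol\D)\subset(1+\eps/2)\ol\B,\qquad P_u(f)\le\int u\,d\sigma+C\eps .
\end{equation}
Step 5 removes the dependence of $f$ on $u$.

\smallskip
{\bf Step 1.} We pass to a Dirichlet problem in one more variable.

Write points of $\C^{n+1}$ as $y=(z,z_{n+1})$. Let $U$ be the continuous plurisubharmonic solution of $(dd^cU)^{n+1}=0$ in the unit ball of $\C^{n+1}$ with boundary values $u(z)$ \cite{BT}. For $y_0=(z_0,\cdot)$ on the sphere, the functions $u(z_0)\pm(2-2\operatorname{Re}\langle y,y_0\rangle)^{1/2}$ are barriers. The usual translation argument \cite[\S6]{BT} then gives
\begin{equation}\label{Holder}
 |U(y)-U(y')|\le C|y-y'|^{1/2}
\end{equation}
with $C$ independent of $u$. Also $|U|\le1$.

The maximum principle on vertical discs shows that $U(z,0)\le u(z)$ on $\ol\B$. The function $U(\cdot,0)$ is a uniform limit on $\ol\B$ of its dilates, whose restrictions to $\ol\B$ extend to plurisubharmonic functions on $\C^n$. Since $x\in\ol\B$, we get
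\begin{equation}\label{Jensen}
 U(x,0)\le\int u\,d\sigma .
\end{equation}
Put $\Lambda=\eps^{-6}$ and $\psi=\eps^{-2}U$. By \eqref{Holder}, $\psi$ satisfies \eqref{psi} in dimension $n+1$. Let $C_0$ be the constant from Proposition \ref{key} in that dimension.

\smallskip
{\bf Step 2.} We iterate the envelope over discs of degree $d=\lceil\Lambda^{C_0+2}\rceil$.

Let $\pi\colon\C^n\to\ol\B$ be the nearest point projection. Define functions on $\C^n$ by
\begin{gather*}
 w_0=u\circ\pi+\eps^{-2}\dist(\cdot,\ol\B),\\
 w_{j+1}(z)=\inf\bigl\{P_{w_j}(g)\colon \deg g\le d,\ g(0)=z,\ |g-z|\le2\text{ on }\D\bigr\}.
\end{gather*}
This sequence is decreasing and bounded below by $-1$. The class of discs is invariant under translations, so every $w_j$ is $2\eps^{-2}$-Lipschitz.

Let $\gamma=(C_0\log\Lambda+1)\eps^2$. On the closed unit ball of $\C^{n+1}$ put
\[
 p_j(y)=\max\{w_j(z)-U(y)-(j+1)\gamma,\ 0\}.
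\]
These functions are continuous, and $p_j\le p_0\le2$. By \eqref{Holder} they vanish for $|y|\ge1-1/\Lambda$.

Let $h$ be an admissible disc with centre $y$. The projection of $S_dh$ to $\C^n$ competes in the definition of $w_{j+1}(z)$. By \eqref{Fejer}, $\|h-S_dh\|_{L^2}\le\eps^6$. Regarding $w_j$ as a function on $\C^{n+1}$, we obtain
\[
 w_{j+1}(z)\le P_{w_j}(h)+\eps^2\le P_U(h)+(j+1)\gamma+P_{p_j}(h)+\eps^2 .
\]
Since $P_U(h)\le U(y)+C_0\eps^2\log\Lambda$, this gives $p_{j+1}(y)\le P_{p_j}(h)$.

Hence $q=\frac12\sum_{j=0}^l2^jp_j$ satisfies \eqref{submean} for every $l$, and Proposition \ref{key} yields
\[
 p_l\le2^{1-l}\Lambda^{5n+5}.
\]
Choose $l=\lceil(5n+7)\log_2\Lambda\rceil$. Then $(l+1)\gamma=O(\eps^2\log^2(1/\eps))$, and \eqref{Jensen} gives
\begin{equation}\label{rounds}
 w_l(x)\le\int u\,d\sigma+\eps/2 .
\end{equation}

\smallskip
{\bf Step 3.} We glue the $l$ rounds into one disc.

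Choose an integer $p$ and a multiple $M\ge d$ of $p$, both at most $\Lambda^C$, such that the error in Lemma \ref{glue} with $R=2l$ is at most $\eps^4/4$. We claim that for each $j\le l$ and $z\in\C^n$ there is a polynomial disc $f$ with
\[
 f(0)=z,\qquad\deg f\le(2M)^j,\qquad|f-z|\le2j,\qquad P_{w_0}(f)\le w_j(z)+j\eps^2 .
\]
For $j=0$ take the constant disc. Given the claim for $j$, choose $g$ as in the definition of $w_{j+1}(z)$ with $P_{w_j}(g)\le w_{j+1}(z)+\eps^2/2$. Let $\zeta_k$ minimize $w_j\circ g$ on the arc $I_k$, and let $f_k$ be the disc given by the claim at $g(\zeta_k)$. Since $w_0$ is $2\eps^{-2}$-Lipschitz, Lemma \ref{glue} proves the claim for $j+1$.

Taking $j=l$ and $z=x$, and using \eqref{rounds}, we find a disc $f$ with centre $x$ such that
\[
 \deg f\le(2M)^l\le\exp(C\log^2(1/\eps)),\qquad P_{w_0}(f)\le\int u\,d\sigma+\eps .
\]

\smallskip
{\bf Step 4.} We bring the disc back to the ball.

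Let $v=\dist(\cdot,\ol\B)$. As $|u\circ\pi|\le1$, the last inequality implies $P_v(f)\le3\eps^2$. Lemma \ref{cut} with $\delta=\eps/2$ gives a disc $\wt f$ in $(1+\eps/2)\B$ with centre $x$ such that
\[
 A(\wt f)\le4l^2\deg f,\qquad P_u(\wt f)\le P_{u\circ\pi}(f)+13\eps\le\int u\,d\sigma+14\eps .
\]
By \eqref{Fejer}, the Fej\'er mean of $\wt f$ of order $\lceil\eps^{-2}A(\wt f)\rceil+1$ satisfies \eqref{degree} and \eqref{onetest}.

\smallskip
{\bf Step 5.} We find one disc for all $u$.

The $1$-Lipschitz functions on $2\ol\B$ vanishing at $0$ form a compact, convex and symmetric set. By \eqref{onetest} and the minimax theorem there is a finite convex combination $\mu=\sum\alpha_i\mu_{g_i}$ with $|\int u\,d(\mu-\sigma)|\le C\eps$ for all these functions. Here the $g_i$ are discs in $(1+\eps/2)\ol\B$ with centre $x$ which satisfy \eqref{degree}.

Divide $2\ol\B$ into $L\le(C/\eps)^{2n}$ Borel cells of diameter at most $\eps$. Draw $p=\lceil L/\eps^2\rceil$ discs $f_k$ independently among the $g_i$ with probabilities $\alpha_i$, and let $\mu'=\frac1p\sum\mu_{f_k}$. For each cell $Q$ the variable $\mu'(Q)$ has mean $\mu(Q)$ and variance at most $\mu(Q)/p$. So for some choice we have $\sum_Q|\mu'(Q)-\mu(Q)|\le\sqrt{L/p}\le\eps$. Then $|\int u\,d(\mu'-\sigma)|\le C\eps$ for all $u$ as above.

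Finally, apply Lemma \ref{glue} to the discs $f_k$, with $g\equiv x$ and $M=p^2\lceil\eps^{-2}\rceil$. This multiplies the degree by at most $\eps^{-C}$, keeps the image in $(1+\eps/2)\ol\B$, and adds an error of at most $C\eps$. The proof is complete.
\qed

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

By projecting the discs to $\C^2$ we may assume that $n=2$. Put $L=\log(1/\eps)$ and $s=(c_0L)^{-1/2}$, where $c_0>0$ is a small absolute constant. Let $\Gamma$ be the set of points of the lattice $s(\mathbb Z+i\mathbb Z)$ in the disc $\{|z|\le2\}$, and define
\[
 \Pi(z)=\prod_{a\in\Gamma}\frac{z-a}4,\qquad K=\{(z,w)\colon|z|=1/2,\ w^2=\Pi(z)\}.
\]
Then $K\subset\B$ for small $\eps$. Since $\Pi(0)=0$, the maximum principle gives $0\in\wh K$.

Suppose that $|z-a|=s/2$ for some $a\in\Gamma$. No lattice point is closer to $z$ than $s/2$, and at most $C(\rho/s)^2$ lie within distance $\rho\ge s/2$. Hence $\sum_{a'\in\Gamma}\log^+(1/|z-a'|)\le C/s^2$. For small $c_0$ it follows that
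\begin{equation}\label{circles}
 |\Pi(z)|\ge e^{-C/s^2}\ge\eps^{1/4}\qquad\text{if }|z-a|=s/2,\ a\in\Gamma .
\end{equation}

Let $f=(f_1,f_2)$ be a disc as in the theorem, with $A(f)<\infty$. The polynomial $R=w^2-\Pi(z)$ vanishes on $K$ and is $CL$-Lipschitz on $2\ol\B$. So the Poisson integral $h$ of the boundary values of $|R\circ f|$ satisfies $h(0)\le CL\eps$. Call $\zeta\in\D$ \emph{regular} if $3h(\zeta)<\eps^{1/4}$. On each circle about $0$ the other points have normalized measure at most $CL\eps^{3/4}\le\eps^{2/3}$. We claim that
\begin{equation}\label{Bloch}
 (1-|\zeta|^2)|f_1'(\zeta)|\le Cs\qquad\text{at regular points.}
\end{equation}
Indeed, by Harnack's inequality $|R\circ f|<\eps^{1/4}$ on the disc of radius $(1-|\zeta|)/2$ about a regular point $\zeta$. If \eqref{Bloch} fails for a large absolute constant $C$, then by Bloch's theorem $f_1$ maps a part of this disc biholomorphically onto a disc $D\subset\{|z|<2\}$ of radius $2s$. The disc $D$ contains $\{|z-a|\le s/2\}$ for some $a\in\Gamma$. By \eqref{circles} and Rouch\'e's theorem, the square of $f_2\circ f_1^{-1}$ has exactly one zero in $\{|z-a|<s/2\}$, counted with multiplicity. This is impossible, so \eqref{Bloch} holds. At all points we have $(1-|\zeta|^2)|f_1'(\zeta)|\le2$.

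The function $\phi(z)=\max\{\frac1{16}-|z|^2,0\}^3$ is of class $\mathcal C^2$ and satisfies $\Delta\phi\ge-288\phi$. Consider the radial function
\[
 Q(r)=\int_\bT\phi(f_1(r\zeta))\,dm(\zeta)+\eps^{2/3}s^{-2}.
\]
Splitting the circle into regular points and the rest, we get
\[
 \Delta Q\ge-2\alpha(1-r^2)^{-2}Q,\qquad\alpha=Cs^2\le1/2 .
\]
The function $y=(1-r^2)^\alpha$ satisfies $\Delta y\le-2\alpha(1-r^2)^{-2}y$. Hence
\[
 \bigl(r(Q'y-Qy')\bigr)'=r(y\Delta Q-Q\Delta y)\ge0 .
\]
So $Q/y$ is nondecreasing, and
\begin{equation}\label{slow}
 Q(r)\ge\phi(0)(1-r)^\alpha .
\end{equation}

On the other hand, $\phi(z)\le C\dist((z,w),K)$ for all $(z,w)$, and
\[
 \|f-f(r\,\cdot)\|_{L^2}^2=\sum(1-r^k)^2|a_k|^2\le(1-r)A(f).
\]
Choose $r$ with $1-r=\eps^2/(1+A(f))$. Then $Q(r)\le C\eps+c_0L\eps^{2/3}\le\phi(0)\eps^{1/2}$ for small $\eps$. Comparing with \eqref{slow} gives
\[
 \log(1+A(f))\ge\frac L{2\alpha}-2L=\frac{c_0}{2C}L^2-2L ,
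\]
which proves the theorem.
\qed

\end{document}
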